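\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ren}{\mathbb{R}^n}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{\textbf{Mass comparison and the fundamental\\ solution of the Porous Medium\\ Equation in Hyperbolic Space}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of V\'azquez's theorem on the fundamental solution of the Porous Medium Equation in $\Hn$, covering existence, uniqueness, the short and long time profiles, the location of the free boundary and the decay rate. We write the mass in a ball as a function of the volume of the ball, and compare this function with its own rescalings. This gives a two-sided bound for the pressure gradient and makes both asymptotic limits monotone, so that one argument treats $t\to0$ and $t\to\infty$. No barriers, regularity theory or earlier asymptotic results are needed. The proof also covers dimension $n=2$.
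\end{abstract}

\section{Introduction}

Nonnegative solutions of the porous medium equation (PME), $\partial_tu=\Delta u^m$ with $m>1$, propagate with finite speed. The basic example is the solution that starts from a unit point mass. In $\ren$ it is the Barenblatt solution \cite{Bar,Vbook},
\begin{equation}\label{bar}
B(r,t)=t^{-n\beta}F(rt^{-\beta}),\qquad
F(\rho)=\Big(\frac{(m-1)\beta}{2m}\,(\rho_0^2-\rho^2)\Big)_+^{1/(m-1)},
\end{equation}
where $r=|x|$, $\beta=1/(n(m-1)+2)$, and $\rho_0$ is fixed by the mass.

This paper concerns the same equation in hyperbolic space,
\begin{equation}\label{hpme}
\partial_tu=\Delta_g u^m\qquad\text{in }\Hn\times(0,\infty),
\end{equation}
called the HPME below. V\'azquez \cite{V} proved for $n\ge3$ that its fundamental solution resembles \eqref{bar} for short times, while for long times $u^{m-1}$ approaches a cone whose base radius grows like $\log t$. His proof transforms \eqref{hpme} into a weighted Euclidean PME with critical weight, and applies the convergence theorem of Nieto and Reyes \cite{NR} for that equation. Further barrier and elliptic arguments control the free boundary and the sup norm, and the short time limit is treated separately.

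Parts of the theorem have since been extended to other manifolds of negative curvature. Existence and uniqueness for measure data are proved by potential theory in \cite{GMP}, and the upper bound for the sup norm by functional inequalities in \cite{GM}. Barriers give the orders of magnitude of the solution and of its support in \cite{GMV}. For the exact profile and the exact position of the front we know of no proof other than that of \cite{V}. Our aim is to derive the whole theorem from one elementary comparison lemma.

\subsection{Organization of the paper and main results}

Let $r$ be the geodesic distance to a point $O\in\Hn$, let $V(r)$ be the volume of the ball of radius $r$, and let $\omega=|\mathbb S^{n-1}|$. We set
\[
N=n-1,\qquad \alpha=\frac1{m-1},\qquad a=\frac1{mN},\qquad \gamma=\frac{\alpha}{N},
\]
\begin{equation}\label{b}
b=\frac1N\log\frac{2^NN\,(mN^2)^{\alpha}}{\omega\,\Gamma(1+\alpha)}\,.
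\end{equation}
As in \cite{V}, $f\sim g$ means that $f/g$ stays between two positive constants, and $f\approx g$ means that $f/g\to1$. Weak solutions are defined in Section \ref{sect.vol}. The following is Theorem 1.1 of \cite{V}, with $n=2$ included.

\begin{thm}\label{main}
Let $n\ge2$ and $m>1$.

\noindent{\rm(i)} The HPME has exactly one radial nonnegative weak solution $U(r,t)$ whose initial datum is the unit Dirac mass at $O$. For $t>0$ it is continuous, and $U(\cdot,t)$ is bounded and nonincreasing. Its support is a ball about $O$ whose radius $R(t)$ is finite, continuous and strictly increasing.

\noindent{\rm(ii)} As $t\to0$ we have $R(t)\approx\rho_0t^\beta$ and
\[
t^{n\beta}\sup_{r\ge0}|U(r,t)-B(r,t)|\to0,\qquad \|U(\cdot,t)-B(\cdot,t)\|_{L^1(\ren)}\to0 .
\]

\noindent{\rm(iii)} As $t\to\infty$ we have, for every $k\in\mathbb R$,
\begin{equation}\label{cone}
t\,U^{m-1}(\gamma\log t+\xi,t)\to a\,(b-\xi)_+\qquad\text{uniformly for }\xi\ge k .
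\end{equation}
Moreover, there is $c=c(m,n)>0$ such that for all large $t$ and all $r\ge0$,
\begin{equation}\label{global}
c\,(R(t)-r)_+\le t\,U^{m-1}(r,t)\le a\,(R(t)-r)_+ .
\end{equation}

\noindent{\rm(iv)} As $t\to\infty$, $R(t)-\gamma\log t\to b$; that is, $e^{R(t)-b}\approx t^\gamma$.

\noindent{\rm(v)} As $t\to\infty$, $\|U(\cdot,t)\|_\infty\sim(\log t/t)^{1/(m-1)}$.
\end{thm}

The central step is an estimate for the velocity of the flow, valid at all times.

\begin{thm}\label{velocity}
The pressure $P=\frac m{m-1}U^{m-1}$ satisfies, for every $t>0$,
\[
n\beta\,\frac{V(r)}{V'(r)}\le-t\,\partial_rP(r,t)\le\alpha\,\frac{V(r)}{V'(r)}\qquad\text{for a.e. }r\in(0,R(t)).
\]
\end{thm}

Section \ref{sect.vol} writes the equation in the volume variable. Section \ref{sect.comp} contains the comparison lemma and the two scalings to which it is applied. In Section \ref{sect.fund} we construct $U$ and prove (i) and Theorem \ref{velocity}. Section \ref{sect.asym} proves (ii)--(v). The only result on the PME that we take from the literature is the solvability of \eqref{hpme} for bounded, compactly supported data.

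\medskip
\noindent{\bf Comments on the method.} The tools are classical. Comparison of mass functions comes from the theory of symmetrization \cite{V82}; see \cite{MV} for model manifolds. Our proof of it is a one-sided form of the $H^{-1}$ estimate of Brezis \cite{Br}, and the time shift that handles Dirac data goes back to Pierre \cite{P}. Differentiating a scaling inequality is the device of B\'enilan and Crandall \cite{BC}, and identifying limits by rescaling is standard \cite{V03}. A monotone rescaled family is used for the short time limit in \cite[Section 3.2]{V}. A bound similar to the upper one in Theorem \ref{velocity} is obtained by Bernstein's method in \cite{IS}, for a related convection-diffusion equation.

What we add is the observation that, in the volume variable, the mass function is monotone under two scalings, one adapted to each end of the time axis.

\section{Laplacian and mass function in the volume variable}\label{sect.vol}

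We use $y=V(r)=\omega\int_0^r\sinh^N\!\rho\,d\rho$ as space variable, and put $\sigma(y)=V'(r)^2$. On radial functions the volume element $d\mu$ becomes $dy$, and
\[
\partial_r=\sqrt\sigma\,\partial_y,\qquad \Delta_g\phi=(\sigma\phi_y)_y .
\]
Until Section \ref{sect.end}, radial functions are written as functions of $y$. The geometry enters through the following fact.

\begin{lem}\label{geom}
The function $\sigma(y)/y^2$ is decreasing and tends to $N^2$ as $y\to\infty$. The function $\sigma(y)/y^{2-2/n}$ is increasing and tends to $\kappa^2$ as $y\to0$, where $\kappa=(n^N\omega)^{1/n}$.
\end{lem}

\begin{proof}
The function $A=\sqrt\sigma=\omega\sinh^Nr$ vanishes at $y=0$ and satisfies
\[
A_y=N\coth r,\qquad (A^{n/N})_y=n\,\omega^{1/N}\cosh r .
\]
Thus $A/y$ is the average over $(0,y)$ of a function that decreases to $N$. Likewise, $A^{n/N}/y$ is the average of a function that increases from $n\omega^{1/N}$.
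\end{proof}

\noindent$\bullet$ {\bf Weak solutions.} A weak solution is a function $u\ge0$ that solves \eqref{hpme} in distributions and such that, on each compact time interval in $(0,\infty)$, both $u$ and $\int u\,d\mu$ are bounded and $\nabla u^m$ is square integrable. Its initial datum is the Dirac mass if $\int u(\cdot,t)\phi\,d\mu\to\phi(O)$ as $t\to0$ for every bounded continuous $\phi$. This class contains the nonnegative solutions of \cite{GMP}.

Weak solutions conserve mass. To see this, test with smooth cutoffs $\chi(r-j)$ and let $j\to\infty$. Their Laplacians are uniformly bounded and vanish for $r<j$, and $u^m$ is integrable on compact time intervals.

We use the following standard result; see \cite{Vbook} and \cite[Section 2.1]{GMV}.

\begin{itemize}
\item[(E)] {\it If $u_0\ge0$ is bounded and compactly supported, there is a unique weak solution $u\in C([0,\infty);L^1(\Hn))$ with $u(\cdot,0)=u_0$, and $u\le\|u_0\|_\infty$.}
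\end{itemize}
By uniqueness, $u$ is radial if $u_0$ is.

\medskip
\noindent$\bullet$ {\bf The mass function.} For a radial weak solution put
\[
M(y,t)=\int_0^yu(s,t)\,ds .
\]
Testing \eqref{hpme} with $\eta(t)\int_y^\infty\zeta(s)\,ds$, where $\eta,\zeta\in C_c^\infty(0,\infty)$, gives
\begin{equation}\label{masseq}
M_t=\sigma\,(u^m)_y .
\end{equation}

We also need this equation with other coefficients. Let $c\sigma\le\tilde\sigma\le\sigma$ for some $c>0$. We call $u(y,t)\ge0$ a {\it $\tilde\sigma$-solution} if it has unit mass, if $M_t=\tilde\sigma(u^m)_y$, and if on compact time intervals $u$ is bounded and $\sqrt\sigma\,(u^m)_y\in L^2(dy\,dt)$. In particular, radial weak solutions of unit mass are $\sigma$-solutions.

For a $\tilde\sigma$-solution we have $M\le\min\{Cy,1\}$ on compact time intervals. Since $\sigma\ge N^2y^2$,
\begin{equation}\label{dom}
\min\{Cy,1\}\in L^2(dy/\sigma).
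\end{equation}
Hence $M\in H^1_{\rm loc}((0,\infty);L^2(dy/\sigma))$. As $M$ is also Lipschitz in $y$, it has a continuous representative, which we always use.

\section{Comparison and scaling. First estimates}\label{sect.comp}

\begin{lem}\label{comp}
Let $u$ be a $\sigma$-solution and $\tilde u$ a $\tilde\sigma$-solution, with mass functions $M$ and $\widetilde M$. Assume that $\tilde\sigma=\sigma$, or that $u$ is nonincreasing in $y$. Then $M\le\widetilde M$ in each of the following cases:

\noindent{\rm(a)} $u$ is bounded near $t=0$, and $\limsup_{t\to0}(M-\widetilde M)(y,t)\le0$ for all $y>0$;

\noindent{\rm(b)} $\widetilde M(y,t)\to1$ as $t\to0$, for all $y>0$.
\end{lem}

\begin{proof}
Under either assumption, $M_t\le\tilde\sigma(u^m)_y$. So $Z=M-\widetilde M$ satisfies $Z_t\le\tilde\sigma(u^m-\tilde u^m)_y$ and $Z_y=u-\tilde u$. For a.e.\ $t$,
\begin{align*}
\frac12\frac d{dt}\int_0^\infty\frac{Z_+^2}{\tilde\sigma}\,dy
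&\le\int_0^\infty Z_+\,(u^m-\tilde u^m)_y\,dy\\
&=-\int_{\{Z>0\}}(u-\tilde u)(u^m-\tilde u^m)\,dy\le0 .
\end{align*}
There are no boundary terms, because $Z_+\le\min\{Cy,1\}$ and $u^m-\tilde u^m$ is bounded and integrable. In case (a), $\int Z_+^2/\tilde\sigma\,dy\to0$ as $t\to0$, by \eqref{dom} and dominated convergence. Hence $Z_+=0$. In case (b), apply (a) to $u(y,t+h)$ and $\tilde u$, and let $h\to0$.
\end{proof}

\noindent$\bullet$ {\bf The two scalings.} Given a $\sigma$-solution $u$ and $\theta,\lambda>0$, put
\[
u_\lambda(y,t)=\lambda\,u(\lambda y,\lambda^{1/\theta}t),\qquad M_\lambda(y,t)=M(\lambda y,\lambda^{1/\theta}t).
\]
Then $M_\lambda$ is the mass function of $u_\lambda$, and \eqref{masseq} gives
\begin{equation}\label{scaled}
\partial_tM_\lambda=\sigma_\lambda\,(u_\lambda^m)_y,\qquad \sigma_\lambda(y)=\lambda^{1/\theta-m-1}\sigma(\lambda y).
\end{equation}
We use two choices, one for long and one for short times:
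\[
\begin{array}{lllll}
\text{(L)}\quad&\theta=\alpha,&\lambda\ge1,&\lambda_*=\infty,&\sigma_*(y)=N^2y^2;\\[3pt]
\text{(S)}\quad&\theta=n\beta,&0<\lambda\le1,&\lambda_*=0,&\sigma_*(y)=\kappa^2y^{2-2/n}.
\end{array}
\]
The exponent $1/\theta-m-1$ equals $-2$ in case (L) and $-2+2/n$ in case (S). By Lemma \ref{geom}, in both cases
\begin{equation}\label{decr}
\sigma_\lambda\ \text{ decreases from }\sigma\text{ to }\sigma_*\text{ as $\lambda$ moves from $1$ to $\lambda_*$.}
\end{equation}
The same lemma shows that $\sigma(\lambda y)/\sigma(y)$ lies between $\lambda^2$ and $\lambda^{2-2/n}$. So $u_\lambda$ is a $\sigma_\lambda$-solution, and Lemma \ref{comp} can be used to compare $u$ with $u_\lambda$.

Suppose that this comparison gives $M\le M_\lambda$ for all $\lambda$ in the range of (L) or of (S). In the sense of distributions,
\[
\partial_\lambda M_\lambda\big|_{\lambda=1}=yu+\theta^{-1}tM_t=yu+\theta^{-1}t\sigma(u^m)_y .
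\]
This quantity is nonnegative in case (L) and nonpositive in case (S). Therefore, almost everywhere,
\begin{align}
-t\sigma\,(u^m)_y&\le\alpha\,yu&&\text{in case (L)},\label{up}\\
-t\sigma\,(u^m)_y&\ge n\beta\,yu&&\text{in case (S)}.\label{low}
\end{align}
We will use these together with the identity $(u^m)_y=m\alpha\,u\,(u^{m-1})_y$, valid where $u>0$.

\section{Construction of the fundamental solution}\label{sect.fund}

In this section we prove Theorem \ref{main}(i) and Theorem \ref{velocity}.

\medskip
\noindent$\bullet$ {\bf Uniqueness.} A radial weak solution with the unit Dirac mass as datum has mass $1$, and $M(y,t)\to1$ as $t\to0$ for every $y>0$. Given two such solutions, apply Lemma \ref{comp}(b) with $\tilde\sigma=\sigma$ in both directions.

\medskip
\noindent$\bullet$ {\bf Existence.} Let $u_j$ be the solution given by (E) with datum $j\,\mathbf 1_{\{y<1/j\}}$. Its mass function satisfies
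\[
M_j(y,t)\le\min\{jy,1\}=M_j(y,0).
\]
We apply Lemma \ref{comp}(a) three times.
\begin{enumerate}
\item Comparing $u_j$ with $u_{j+1}$ gives $M_j\le M_{j+1}$.
\item Comparing $u_j(y,t+h)$ with $u_j$ gives $\partial_tM_j\le0$. By \eqref{masseq}, $u_j$ is nonincreasing in $y$. In particular, $yu_j\le1$.
\item In case (L) we have $M_j(y,0)\le M_j(\lambda y,0)$, so $M_j\le(M_j)_\lambda$. Hence $u_j$ satisfies \eqref{up}.
\end{enumerate}
Since $\sqrt\sigma\ge Ny$ and $yu_j\le1$, inequality \eqref{up} gives
\begin{equation}\label{lip}
|\partial_ru_j^{m-1}|\le\frac at,\qquad |\nabla u_j^m|\le\frac{\gamma u_j}t,\qquad |\partial_tM_j|\le\frac\alpha t .
\end{equation}
The first bound holds for a.e.\ $t$, and then for every $t$ by continuity in $L^1$. As $u_j\le1/V(1)$ for $r\ge1$, it implies $u_j^{m-1}\le V(1)^{1-m}+a/t$.

Fix $\tau>0$. For $t\ge\tau$ the $u_j$ are thus uniformly bounded and equicontinuous in $y$. They are equicontinuous in $t$ as well. Indeed, for small $h$ they are uniformly close to the quotients $(M_j(y+h,t)-M_j(y,t))/h$, which are Lipschitz in $t$ uniformly in $j$.

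A subsequence therefore converges locally uniformly, for $y\ge0$ and $t>0$, to a continuous function $U$. This function is nonincreasing in $y$ and bounded for $t\ge\tau$. The second bound in \eqref{lip} gives $\int|\nabla u_j^m|^2d\mu\le\gamma^2t^{-2}\|u_j(\cdot,t)\|_\infty$, so $U$ is a weak solution.

From now on $M$ denotes the mass function of $U$. We have $M_j\le M\le1$ for every $j$. Hence $U$ has unit mass at every time, and $M(y,t)\to1$ as $t\to0$ for every $y>0$. So the initial datum of $U$ is the Dirac mass.

\medskip
\noindent$\bullet$ {\bf The velocity estimate.} Since $M_\lambda(y,t)\to1$ as $t\to0$, Lemma \ref{comp}(b) gives
\begin{equation}\label{key}
M\le M_\lambda\qquad\text{in both cases (L) and (S).}
\end{equation}
Thus $U$ satisfies both \eqref{up} and \eqref{low}. Divided by $\sigma$ and integrated in $y$, these inequalities extend to every $t>0$ by continuity. Let $(0,Y(t))$ be the interval where $U(\cdot,t)>0$. We obtain
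\begin{equation}\label{grad}
\frac{n\beta}{m\alpha}\,\frac y{\sigma(y)}\le-t\,(U^{m-1})_y\le\frac1m\,\frac y{\sigma(y)}\qquad\text{for a.e. }y\in(0,Y(t)).
\end{equation}
Multiplying by $m\alpha\sqrt\sigma$ gives Theorem \ref{velocity}.

\medskip
\noindent$\bullet$ {\bf The support.} By Lemma \ref{geom}, $\int_1^\infty y\,dy/\sigma=\infty$. Since $U\ge0$, the lower bound in \eqref{grad} forces $Y(t)<\infty$. So the support is the ball of radius $R(t)$, where $V(R(t))=Y(t)$.

Now $Y(t)$ is the least $y$ with $M(y,t)=1$. Hence \eqref{key} gives $Y(\lambda^{1/\theta}t)\le\lambda Y(t)$ in both cases, which means that
\begin{equation}\label{front}
t^{-\alpha}Y(t)\ \text{ is nonincreasing},\qquad t^{-n\beta}Y(t)\ \text{ is nondecreasing}.
\end{equation}
In particular, $Y$ and $R$ are continuous and strictly increasing. This completes the proof of (i). \qed

\section{Asymptotic analysis for short and long times}\label{sect.asym}

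\subsection{The limit of the rescaled solutions}

We treat (L) and (S) together. With $\lambda=t^\theta$, put
\[
g_\lambda(z)=U_\lambda(z,1)=t^\theta\,U(t^\theta z,t),\qquad Y_\lambda=t^{-\theta}Y(t).
\]
The limit $\lambda\to\lambda_*$ corresponds to $t\to\infty$ in case (L), and to $t\to0$ in case (S).

\begin{prop}\label{limit}
As $\lambda\to\lambda_*$ we have $Y_\lambda\to Y_*\in(0,\infty)$ and $g_\lambda\to f$, where
\begin{equation}\label{profile}
f(z)^{m-1}=\frac\theta{m\alpha}\Big(\int_z^{Y_*}\frac{s\,ds}{\sigma_*(s)}\Big)_+,\qquad \int_0^\infty f\,dz=1 .
\end{equation}
The convergence of $g_\lambda^{m-1}$ and of $g_\lambda$ is uniform on $[\ve,\infty)$ for every $\ve>0$ in case {\rm(L)}, and on $[0,\infty)$ in case {\rm(S)}.
\end{prop}

\begin{proof}
{\it Convergence.} Since $(M_\nu)_\lambda=M_{\nu\lambda}$, inequality \eqref{key} shows that $M_\lambda$ increases to a limit $M_*$ as $\lambda\to\lambda_*$. By \eqref{front}, $Y_\lambda$ decreases from $Y(1)$ to a limit $Y_*\ge0$. Rescaling \eqref{grad} and using $\sigma_*\le\sigma_\lambda\le\sigma$, we get
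\begin{equation}\label{gradg}
\frac{n\beta}{m\alpha}\,\frac z{\sigma(z)}\le-(g_\lambda^{m-1})'(z)\le\frac1m\,\frac z{\sigma_*(z)}\quad\text{on }(0,Y_\lambda),
\end{equation}
while $g_\lambda=0$ on $[Y_\lambda,\infty)$.

The upper bound makes the functions $g_\lambda^{m-1}$ uniformly bounded and equicontinuous on the stated intervals. In case (S) this includes $z=0$, because $z/\sigma_*$ is integrable there. It also gives
\[
g_\lambda(z)\le\Big(\frac1m\int_z^{Y(1)}\frac{s\,ds}{\sigma_*(s)}\Big)_+^\alpha .
\]
The right-hand side is integrable, since at worst it grows like a power of $\log(1/z)$ as $z\to0$. By dominated convergence, every limit point $f$ of $(g_\lambda)$ satisfies $\int_0^zf=M_*(z,1)$ and $\int_0^\infty f=1$. So there is only one limit point, and the whole family converges as stated to a continuous function $f$.

Clearly $f=0$ on $(Y_*,\infty)$, and therefore $Y_*>0$. The lower bound in \eqref{gradg}, integrated over $(z,Y_*)$, shows that $f>0$ on $(0,Y_*)$.

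\smallskip
{\it Identification of the limit.} For any $y,t>0$, put $z=yt^{-\theta}$. Then
\[
U_\lambda(y,t)=t^{-\theta}g_{\lambda t^\theta}(z)\to t^{-\theta}f(z),\qquad M_\lambda(y,t)\to\int_0^zf .
\]
Write \eqref{scaled} as $\partial_t(M_\lambda/\sigma_\lambda)=\partial_y(U_\lambda^m)$. Since $U_\lambda\le1/y$ and $M_\lambda\le1$, we can pass to the limit in distributions on $\{y>0,\ t>0\}$, using \eqref{decr}. As $\sigma_*$ is homogeneous of degree $m+1-1/\theta$, the limit equation reads
\[
-\theta zf=\sigma_*(z)\,(f^m)' .
\]
On $(0,Y_*)$ we may divide by $f$, which gives $m\alpha(f^{m-1})'=-\theta z/\sigma_*$. Together with $f(Y_*)=0$, this is \eqref{profile}.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}\label{sect.end}

We now regard $U$ as a function of $r$ again.

\medskip
\noindent$\bullet$ {\bf Short times.} In case (S), put $z=\omega\rho^n/n$. Then $\sigma_*(z)=(\omega\rho^N)^2$, so $z\,dz/\sigma_*=\rho\,d\rho/n$. Hence \eqref{profile} says that $f(\omega\rho^n/n)$ is the Barenblatt profile $F(\rho)$ of unit mass, and $Y_*=\omega\rho_0^n/n$.

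As $t\to0$ we have $t^{-n\beta}V(t^\beta\rho)\to\omega\rho^n/n$, uniformly for bounded $\rho$. Proposition \ref{limit} therefore gives $R(t)\approx\rho_0t^\beta$ and
\[
t^{n\beta}U(t^\beta\rho,t)=g_\lambda\big(t^{-n\beta}V(t^\beta\rho)\big)\to F(\rho).
\]
The convergence is uniform for $\rho\ge0$, since all these functions vanish for $\rho>2\rho_0$ when $t$ is small. For the same reason it holds in $L^1(\ren)$. This proves (ii).

\medskip
\noindent$\bullet$ {\bf Long times.} In case (L), formula \eqref{profile} becomes
\[
f(z)^{m-1}=\frac1{mN^2}\Big(\log\frac{Y_*}z\Big)_+,\qquad 1=\int_0^\infty f\,dz=\frac{\Gamma(1+\alpha)\,Y_*}{(mN^2)^\alpha}.
\]
We have $V(r)\approx\omega e^{Nr}/(2^NN)$ as $r\to\infty$. By the choice of $b$ in \eqref{b}, this reads
\begin{equation}\label{vol}
V(r)\approx Y_*\,e^{N(r-b)} .
\end{equation}
Let $r=\gamma\log t+\xi$ with $\xi\ge k$. Since $N\gamma=\alpha$, we get
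\[
z:=t^{-\alpha}V(r)=Y_*\,e^{N(\xi-b)}(1+o(1))\qquad\text{as }t\to\infty,
\]
uniformly in $\xi\ge k$. In particular, $z$ stays away from $0$. Hence, uniformly in $\xi\ge k$,
\[
t\,U^{m-1}(r,t)=g_\lambda(z)^{m-1}=f(z)^{m-1}+o(1)=a\,(b-\xi)_++o(1),
\]
which is \eqref{cone}. Also $t^{-\alpha}V(R(t))=Y_\lambda\to Y_*$, and by \eqref{vol} this is (iv).

Finally, we integrate Theorem \ref{velocity} from $r$ to $R(t)$:
\[
\frac{n\beta}{m\alpha}\int_r^{R(t)}\frac V{V'}\,d\rho\le t\,U^{m-1}(r,t)\le\frac1m\int_r^{R(t)}\frac V{V'}\,d\rho,\qquad0\le r\le R(t).
\]
By Lemma \ref{geom}, $V/V'=y/\sqrt\sigma$ increases to $1/N$. So once $R(t)\ge1$, its average over $(r,R(t))$ lies between its average over $(0,1)$ and $1/N$. This proves \eqref{global}. Taking $r=0$ in \eqref{global} and using (iv) gives (v). \qed

\section{Comments, extensions and open problems}

\noindent$\bullet$ {\bf Dimension two.} The change of variables of \cite{V} does not lead to an inverse square weight when $n=2$, and the sharp asymptotics were left open there in that case. Lemma \ref{geom} holds for all $n\ge2$, so the proof above needs no change.

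\medskip
\noindent$\bullet$ {\bf Other masses.} The fundamental solution of mass $\mathcal M$ is $\mathcal M\,U(r,\mathcal M^{m-1}t)$. For it, (iii) and (iv) hold with $b+N^{-1}\log\mathcal M$ in place of $b$.

\medskip
\noindent$\bullet$ {\bf Other radial data.} Let $u_0\ge0$ be radial, bounded and compactly supported, with unit mass and with a positive lower bound near $O$. Let $u$ be the corresponding solution and $M_u$ its mass function. Then $M_u(y,0)\ge\min\{cy,1\}$ for some $c>0$, and by (v) there is $T$ with $\|U(\cdot,T)\|_\infty\le c$. Lemma \ref{comp} gives
\[
M(y,t+T)\le M_u(y,t)\le M(y,t).
\]
So the outer radius of the support of $u$ lies between $R(t)$ and $R(t+T)$, and it satisfies (iv) with the same $b$.

\medskip
\noindent$\bullet$ {\bf Non-radial solutions.} Equation \eqref{masseq} relies on radial symmetry. The method does not address the question, raised in \cite{V}, of the sharp behaviour of non-radial solutions.

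\noindent{\bf Keywords.} Porous medium equation, hyperbolic space, fundamental solution, mass comparison, free boundary.

\smallskip
\noindent{\sc 2020 Mathematics Subject Classification.} 35K65, 58J35, 35B40, 35B51.

\end{document}
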